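\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\range}{\mathcal{R}}
\newcommand{\ang}{\measuredangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\cl}{\mathrm{cl}}

\title{\bf A short proof of the invariance of angular spectra\\ under summable perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

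\begin{document}
\maketitle

\begin{abstract}
In this note we give a short proof of the roughness theorem of Beyn and H\"uls for angular spectra. The theorem concerns linear difference equations with a complete exponential dichotomy (CED). It asserts that a summable perturbation preserves the CED and its rates, the dichotomy spectrum, and the outer angular spectrum. The original proof first perturbs the dichotomy projectors and then builds a kinematic similarity from them. We obtain the similarity directly, from a single Neumann series of Levinson type, and find the perturbed projectors by conjugation. The argument is self-contained and uses no roughness theory for exponential dichotomies.
\end{abstract}

\section{Introduction}\label{sec1}

In this note we show by an elementary argument that summable perturbations do not change the angular spectrum of a linear system with a complete exponential dichotomy. The angular spectrum records how fast subspaces turn, on average, while the system transports them. It is a rotational counterpart of the dichotomy spectrum, which records rates of growth.

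We compare the two difference equations
\begin{align}
 u_{n+1}&=A_nu_n, && n\in\N_0, \label{sys}\\
 v_{n+1}&=\tilde A_nv_n,\quad \tilde A_n=A_n+E_n, && n\in\N_0, \label{pert}
\end{align}
with invertible matrices $A_n,\tilde A_n\in\R^{d,d}$. Their solution operators are $\Phi$ and $\tilde\Phi$. Thus $\Phi(m,m)=I$ and $\Phi(n+1,m)=A_n\Phi(n,m)$ hold for all $n,m\in\N_0$. A tilde always marks a quantity that belongs to \eqref{pert}.

Beyn, Froyland and H\"uls \cite{BFH22} introduced longtime averages of the angles between successive subspaces. Beyn and H\"uls \cite{BH25} collected their accumulation points in the outer angular spectrum, and in \cite{BH26} they use this spectrum to visualize nonlinear dynamics. The main result of \cite{BH25} is the roughness theorem \cite[Theorem 3.5]{BH25}, restated as Theorem \ref{main} below. It assumes a complete exponential dichotomy (CED), that is, an invariant splitting into parts with exact growth rates $\sigma_1>\dots>\sigma_\varkappa$.

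The proof in \cite{BH25}, the only one known to us, has several stages. The CED is converted into a family of generalized exponential dichotomies (Proposition 3.9 there). Each of these is perturbed by a roughness theorem (Theorem 3.12 and Appendix A), and a further argument shows that the perturbed projectors approach the unperturbed ones (Corollary 3.13). The projectors are then reassembled into a CED (Theorem 3.14). Finally, a limit process turns them into a kinematic similarity between \eqref{sys} and \eqref{pert} (Theorem 3.15).

We take the similarity as the starting point, which leaves two steps:
\begin{enumerate}
\item[-] Solve the linear matrix equation
\begin{equation}\label{conj}
 Q_{n+1}A_n-A_nQ_n=E_nQ_n,\qquad \lim_{n\to\infty}Q_n=I,
\end{equation}
using only the projectors of the unperturbed system.
\item[-] Conjugate these projectors with $Q_n$.
\end{enumerate}
The first step rests on one observation. The $(k,\ell)$-block of a solution of $X_{n+1}A_n=A_nX_n$ grows like $(\sigma_k/\sigma_\ell)^n$. Hence every block either decays in forward time or stays bounded in backward time. This gives a bounded Green's function, and a Neumann series solves \eqref{conj}. In the second step, the projector identities, the invariance and the rates all carry over by conjugation. None of the five intermediate results of \cite{BH25} listed above is needed.

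The technique of the first step is classical. Splitting a variation of constants formula according to relative growth rates goes back to Levinson \cite{L48}, and for difference equations to Benzaid and Lutz \cite{BL87}; see also \cite[Ch.~3]{BL15}. The closest earlier work is that of Elias and Gingold \cite{EG03} and its discrete counterpart \cite{GX07}. For perturbed diagonal systems, these papers derive Levinson's theorem from one equation for the transformation matrix, and \eqref{fix} below is a block version of that equation. Asymptotic formulas for nondiagonal systems are treated in \cite{N99,BL07}. Our contribution is to show that this device applies to a CED as it stands, without a reduction to diagonal or block diagonal form, and that it yields the whole theorem of \cite{BH25}. No result from these papers is used in the proof.

In Section \ref{sec2} we recall the two spectra. Section \ref{sec3} contains the theorem and its proof, the core of which is Proposition \ref{levinson}. In Section \ref{sec4} we note that the same proof covers the other angular spectra proposed in \cite{BH25}.

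\section{Basic definitions}\label{sec2}

This section fixes the notation, which follows \cite{BH25}. We use the Euclidean norm for vectors and the spectral norm for matrices, and $\range(X)$ is the range of a matrix $X$.

\subsection{Principal angles and the outer angular spectrum}

For $1\le s\le d$ let $\cG(s,d)$ be the set of $s$-dimensional subspaces of $\R^d$. If $X,Y\in\R^{d,s}$ have orthonormal columns, the largest principal angle $\ang(\range(X),\range(Y))\in[0,\frac\pi2]$ is the arccosine of the smallest singular value $\mathrm{sv}_{\min}(X^\top Y)$; see \cite[Ch.~6.4.3]{GvL13}. For arbitrary $X,Y\in\R^{d,s}$ of rank $s$, orthonormalizing the columns gives
\begin{equation}\label{angle}
 \ang(\range(X),\range(Y))=\arccos \mathrm{sv}_{\min}\big((X^\top X)^{-1/2}X^\top Y\,(Y^\top Y)^{-1/2}\big).
\end{equation}
In particular, the angle is a continuous function of such pairs $(X,Y)$.

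\begin{definition}\label{defang}
For $V\in\cG(s,d)$ and $n\in\N$ put
\[
 \alpha_n(V)=\frac1n\sum_{j=1}^n\ang\big(\Phi(j-1,0)V,\Phi(j,0)V\big).
\]
The \textbf{outer angular spectrum} of \eqref{sys} in dimension $s$ is the set
\[
 \Sigma_s(\Phi)=\cl\bigcup_{V\in\cG(s,d)}\Big[\varliminf_{n\to\infty}\alpha_n(V),\ \varlimsup_{n\to\infty}\alpha_n(V)\Big].
\]
\end{definition}

\subsection{The dichotomy spectrum}

We use the standard definition in terms of the scaled equation $u_{n+1}=\lambda^{-1}A_nu_n$. An equivalent form is discussed in \cite[Section 2.4]{BH25}.

\begin{definition}\label{defED}
A number $\lambda>0$ lies in the resolvent set of \eqref{sys} if there are constants $L>0$, $0<\beta<1$ and projectors $P_n^+$, $P_n^-=I-P_n^+$ such that $\Phi(n,m)P_m^\pm=P_n^\pm\Phi(n,m)$ for all $n,m\in\N_0$ and
\begin{equation}\label{ED}
 \|\Phi(n,m)P_m^\pm\|\le L\,\lambda^{n-m}\beta^{|n-m|}\qquad\text{whenever }\pm(n-m)\ge0.
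\end{equation}
All other $\lambda>0$ form the \textbf{dichotomy spectrum} $\Sigma_\ED(\Phi)$.
\end{definition}

\section{Summable perturbations and invariance of the spectra}\label{sec3}

In this section we first check that a change of variables which tends to the identity preserves the angular spectrum. We then state the main theorem, construct such a change of variables, and deduce the theorem.

\subsection{Kinematic similarities which tend to the identity}

Suppose that invertible matrices $Q_n$ satisfy $Q_{n+1}A_n=\tilde A_nQ_n$ for $n\in\N_0$. This is the difference equation in \eqref{conj}, and it implies
\begin{equation}\label{similar}
 \tilde\Phi(n,m)=Q_n\Phi(n,m)Q_m^{-1},\qquad n,m\in\N_0.
\end{equation}
The following fact is known; see \cite[Proposition 3.1]{BH25}. We prove it by compactness.

\begin{proposition}\label{inv}
If \eqref{similar} holds and $Q_n\to I$, then $\Sigma_s(\tilde\Phi)=\Sigma_s(\Phi)$ for $s=1,\dots,d$.
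\end{proposition}

\begin{proof}
By \eqref{angle}, the function $(S,T,X,Y)\mapsto\ang(\range(SX),\range(TY))$ is continuous on the compact set defined by $\|S-I\|\le\frac12$, $\|T-I\|\le\frac12$ and $X^\top X=Y^\top Y=I_s$. Hence it is uniformly continuous there, and we obtain
\begin{equation}\label{epsj}
 \eps_j:=\sup_{V,W\in\cG(s,d)}\big|\ang(Q_{j-1}V,Q_jW)-\ang(V,W)\big|\to0\quad\text{as }j\to\infty.
\end{equation}
Since $\tilde\Phi(j,0)Q_0V=Q_j\Phi(j,0)V$, it follows that
\[
 |\tilde\alpha_n(Q_0V)-\alpha_n(V)|\le\frac1n\sum_{j=1}^n\eps_j\to0\quad\text{as }n\to\infty.
\]
So $Q_0V$ and $V$ contribute the same interval to $\Sigma_s(\tilde\Phi)$ and $\Sigma_s(\Phi)$, respectively. The assertion follows because $V\mapsto Q_0V$ is a bijection of $\cG(s,d)$.
\end{proof}

\subsection{Complete exponential dichotomies and the main theorem}

The next notion is taken from \cite[Definition 3.2]{BH25}.

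\begin{definition}\label{defCED}
Let $K>0$, let $\sigma_1>\dots>\sigma_\varkappa>0$, and let $\cP_{n,k}$ ($n\in\N_0$, $k=1,\dots,\varkappa$) be nonzero projectors. We call $(K,\sigma_k,\cP_{n,k})$ the data of a \textbf{complete exponential dichotomy (CED)} of \eqref{sys} if, for all $n,m\in\N_0$ and all $k,\ell$,
\begin{gather}
 \cP_{n,k}\cP_{n,\ell}=\delta_{k\ell}\cP_{n,k},\qquad \cP_{n,1}+\dots+\cP_{n,\varkappa}=I, \label{CED1}\\
 \Phi(n,m)\cP_{m,k}=\cP_{n,k}\Phi(n,m),\qquad \|\Phi(n,m)\cP_{m,k}\|\le K\sigma_k^{n-m}. \label{CED2}
\end{gather}
\end{definition}

The estimate is required in both directions of time. For $n=m$ it gives $\|\cP_{n,k}\|\le K$.

\begin{lemma}\label{spec}
A system with a CED satisfies $\Sigma_\ED(\Phi)=\{\sigma_1,\dots,\sigma_\varkappa\}$.
\end{lemma}

\begin{proof}
If $\lambda>0$ is not one of the rates, then \eqref{CED2} gives \eqref{ED} with
\[
 P_n^+=\sum_{k:\,\sigma_k<\lambda}\cP_{n,k},\qquad L=\varkappa K,\qquad
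 \beta=\max_k\min\Big(\frac{\sigma_k}{\lambda},\frac{\lambda}{\sigma_k}\Big)<1.
\]
Now suppose that $\lambda=\sigma_k$ lies in the resolvent set. By the invariance of $P_n^\pm$,
\[
 \cP_{n,k}=\Phi(n,0)P_0^+\cdot\Phi(0,n)\cP_{n,k}+\Phi(n,2n)P_{2n}^-\cdot\Phi(2n,n)\cP_{n,k}.
\]
Thus \eqref{ED} and \eqref{CED2} yield $\|\cP_{n,k}\|\le2LK\beta^n\to0$. This is impossible, since a nonzero projector has norm at least $1$.
\end{proof}

Given a CED and a perturbation $E=(E_n)_{n\in\N_0}$, we abbreviate
\[
 M=\frac{\varkappa^2K^2}{\sigma_\varkappa},\qquad \|E\|_{\ell^1}=\sum_{n\ge0}\|E_n\|,\qquad q=M\|E\|_{\ell^1}.
\]

\begin{theorem}\label{main}
Suppose that $(K,\sigma_k,\cP_{n,k})$ are the data of a CED of \eqref{sys}, that all $A_n+E_n$ are invertible, and that $\|E\|_{\ell^1}<\infty$. Then \eqref{pert} has a CED with the same rates and with data $(\tilde K,\sigma_k,\tilde\cP_{n,k})$ such that, for some $C>0$ and all $k$,
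\begin{equation}\label{projest}
 \sup_{n\ge0}\|\cP_{n,k}-\tilde\cP_{n,k}\|\le C\|E\|_{\ell^1},\qquad
 \lim_{n\to\infty}(\cP_{n,k}-\tilde\cP_{n,k})=0.
\end{equation}
The spectra of the two systems satisfy
\begin{equation}\label{spectra}
 \Sigma_\ED(\Phi)=\{\sigma_1,\dots,\sigma_\varkappa\}=\Sigma_\ED(\tilde\Phi),\qquad
 \Sigma_s(\Phi)=\Sigma_s(\tilde\Phi),\quad s=1,\dots,d.
\end{equation}
One may take $C=4M(K+\tilde K)$, and if $q\le\frac14$ one may take $\tilde K=2K$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 3.5]{BH25} with the last sentence added. There the time set is an arbitrary half-line $\{n\ge n_-\}$, which an index shift turns into $\N_0$. The starting time of the averages does not affect $\Sigma_s$, because the angles are bounded and each $\Phi(n,m)$ acts bijectively on $\cG(s,d)$. The constant $C$ may depend on $E$, both in \cite{BH25} and here. Example \ref{exC} shows that this cannot be avoided for large perturbations.
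\end{remark}

\subsection{Construction of the kinematic similarity}

\begin{proposition}\label{levinson}
Under the assumptions of Theorem \ref{main} there are invertible matrices $Q_n$, $n\in\N_0$, with $Q_{n+1}A_n=\tilde A_nQ_n$ and $Q_n\to I$. If $q\le\frac14$, they can be chosen such that $\|Q_n-I\|\le\frac43q$ for all $n$.
\end{proposition}

\begin{proof}
\emph{Step 1: a Green's function.} For $Y\in\R^{d,d}$ and $n,j\in\N_0$ define
\begin{gather*}
 H^{k\ell}_{n,j}(Y)=\Phi(n,j+1)\,\cP_{j+1,k}\,Y\,\cP_{j,\ell}\,\Phi(j,n),\\
 G_{n,j}(Y)=\begin{cases}
 \phantom{-}\sum_{k>\ell}H^{k\ell}_{n,j}(Y), & n>j,\\[1mm]
 -\sum_{k\le\ell}H^{k\ell}_{n,j}(Y), & n\le j,
 \end{cases}
\end{gather*}
where the sums run over pairs $(k,\ell)\in\{1,\dots,\varkappa\}^2$. From \eqref{CED2} we get
\[
 \|H^{k\ell}_{n,j}(Y)\|\le K\sigma_k^{n-j-1}\,\|Y\|\,K\sigma_\ell^{j-n}
 =\frac{K^2}{\sigma_k}\Big(\frac{\sigma_k}{\sigma_\ell}\Big)^{n-j}\|Y\|.
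\]
The factor $(\sigma_k/\sigma_\ell)^{n-j}$ is at most $1$ for every term that occurs in $G_{n,j}$, and for $k>\ell$ it tends to $0$ as $n\to\infty$. Therefore
\begin{equation}\label{Gbound}
 \|G_{n,j}(Y)\|\le M\|Y\|,\qquad \lim_{n\to\infty}G_{n,j}(Y)=0.
\end{equation}
Next, $H^{k\ell}_{n+1,j}(Y)A_n=A_nH^{k\ell}_{n,j}(Y)$ holds for all $n$. For $n=j$ both sides equal $\cP_{j+1,k}Y\cP_{j,\ell}$, and by \eqref{CED1} these blocks add up to $Y$. The definition of $G_{n,j}$ switches cases only between $n=j$ and $n=j+1$, so we obtain
\begin{equation}\label{jump}
 G_{n+1,j}(Y)A_n-A_nG_{n,j}(Y)=\delta_{nj}Y.
\end{equation}

\emph{Step 2: a Neumann series.} Let $N\ge0$ be the smallest index with
\[
 q_N:=M\sum_{j\ge N}\|E_j\|\le\tfrac14.
\]
On the Banach space of bounded matrix sequences $X=(X_n)_{n\ge N}$ with the supremum norm, define the linear operator $(\cT X)_n=\sum_{j\ge N}G_{n,j}(E_jX_j)$. By \eqref{Gbound} its norm is at most $q_N$. With $\mathbf I=(I,I,\dots)$, the series $Q=\sum_{r\ge0}\cT^r\mathbf I$ therefore converges, $\|Q\|_\infty\le\frac43$, and
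\begin{equation}\label{fix}
 Q_n=I+\sum_{j\ge N}G_{n,j}(E_jQ_j),\qquad n\ge N.
\end{equation}
Applying \eqref{jump} term by term gives $Q_{n+1}A_n-A_nQ_n=E_nQ_n$ for $n\ge N$.

By \eqref{Gbound}, the $j$-th term in \eqref{fix} has norm at most $\frac43M\|E_j\|$ and tends to $0$ as $n\to\infty$. Hence $Q_n\to I$ by dominated convergence. Moreover, $\|Q_n-I\|\le\frac43q_N\le\frac13$, so $Q_n$ is invertible for $n\ge N$. For $n=N-1,\dots,0$ we define the invertible matrices $Q_n=\tilde A_n^{-1}Q_{n+1}A_n$. If $q\le\frac14$, then $N=0$ and $q_N=q$, which proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Take $Q_n$ from Proposition \ref{levinson}. Since $Q_n\to I$, both $Q_n$ and $Q_n^{-1}$ are bounded. Put
\[
 \tilde\cP_{n,k}=Q_n\cP_{n,k}Q_n^{-1},\qquad \tilde K=K\,\sup_n\|Q_n\|\,\sup_n\|Q_n^{-1}\|.
\]
These are nonzero projectors which satisfy \eqref{CED1}, and \eqref{similar} gives
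\[
 \tilde\Phi(n,m)\tilde\cP_{m,k}=Q_n\,\Phi(n,m)\cP_{m,k}\,Q_m^{-1}=\tilde\cP_{n,k}\tilde\Phi(n,m).
\]
The middle expression has norm at most $\tilde K\sigma_k^{n-m}$. Thus \eqref{pert} has a CED with data $(\tilde K,\sigma_k,\tilde\cP_{n,k})$. The equalities \eqref{spectra} now follow from Lemma \ref{spec}, applied to both systems, and from Proposition \ref{inv}.

It remains to prove \eqref{projest}. The identity
\[
 \tilde\cP_{n,k}-\cP_{n,k}=(Q_n-I)\cP_{n,k}-\tilde\cP_{n,k}(Q_n-I)
\]
and the bounds $\|\cP_{n,k}\|\le K$, $\|\tilde\cP_{n,k}\|\le\tilde K$ show that
\[
 \|\tilde\cP_{n,k}-\cP_{n,k}\|\le(K+\tilde K)\min\big(1,\|Q_n-I\|\big).
\]
The minimum tends to $0$ as $n\to\infty$. It is also at most $4q$: for $q\le\frac14$ by Proposition \ref{levinson}, and for $q>\frac14$ because $1<4q$. This proves \eqref{projest} with $C=4M(K+\tilde K)$. Finally, $q\le\frac14$ implies $\|Q_n\|\le\frac43$ and $\|Q_n^{-1}\|\le\frac32$ for all $n$, hence $\tilde K\le2K$.
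\end{proof}

\subsection{An example concerning the constant}

For $q\le\frac14$ the estimate \eqref{projest} holds with $C=12MK$, which depends only on the unperturbed data. No such constant works for all perturbations.

\begin{example}\label{exC}
Let $A_n=\mathrm{diag}(2,1)$, with rates $\sigma_1=2$, $\sigma_2=1$ and the coordinate projectors. For $0<\eps\le1$ we perturb only the first matrix:
\[
 \tilde A_0=\begin{pmatrix}\eps&0\\1&\eps\end{pmatrix},\qquad \tilde A_n=A_n\ \ (n\ge1),\qquad \|E\|_{\ell^1}\le3.
\]
Consider any CED of \eqref{pert} with these rates. Solutions that start in $\range(\tilde\cP_{n,2})$ are bounded, so their first component vanishes. Hence $\range(\tilde\cP_{n,2})$ is the second coordinate axis, and
\[
 \tilde\cP_{n,1}=\begin{pmatrix}1&0\\x_n&0\end{pmatrix}\quad\text{for some }x_n\in\R.
\]
Invariance forces $x_1=x_0+\eps^{-1}$. Since $\|\tilde\cP_{n,1}-\cP_{n,1}\|=|x_n|$, every constant in \eqref{projest} satisfies $C\ge\frac1{6\eps}$.
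\end{example}

\section{Inner and uniform angular spectra}\label{sec4}

Two variants of Definition \ref{defang} are proposed in \cite[Section 5]{BH25}. For the \textbf{inner angular spectrum} the subspace may vary with $n$. This spectrum is the closure of the union of the intervals
\[
 \Big[\varliminf_{n\to\infty}\alpha_n(V_n),\ \varlimsup_{n\to\infty}\alpha_n(V_n)\Big],\qquad (V_n)_{n\in\N}\in\cG(s,d)^{\N}.
\]
For the \textbf{uniform outer angular spectrum} the averages may start at any time. With
\[
 \alpha_{n,m}(V)=\frac1n\sum_{j=m+1}^{m+n}\ang\big(\Phi(j-1,0)V,\Phi(j,0)V\big),
\]
this spectrum is the closure of the union of the intervals
\[
 \Big[\lim_{n\to\infty}\inf_{m\ge0}\alpha_{n,m}(V),\ \lim_{n\to\infty}\sup_{m\ge0}\alpha_{n,m}(V)\Big],\qquad V\in\cG(s,d).
\]
The two limits exist by Fekete's lemma; see \cite[Lemma 3.3]{BFH22}.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, the systems \eqref{sys} and \eqref{pert} have the same inner angular spectrum and the same uniform outer angular spectrum in every dimension.
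\end{corollary}

\begin{proof}
Take $Q_n$ from Proposition \ref{levinson} and $\eps_j\in[0,\frac\pi2]$ from \eqref{epsj}. For every $j_0\in\N$ we have
\[
 |\tilde\alpha_{n,m}(Q_0V)-\alpha_{n,m}(V)|\le\frac1n\sum_{j=m+1}^{m+n}\eps_j\le\frac{\pi j_0}{2n}+\sup_{j>j_0}\eps_j.
\]
Hence the left-hand side tends to $0$ as $n\to\infty$, uniformly in $m$ and $V$. Since $\alpha_n=\alpha_{n,0}$, the bijection $V\mapsto Q_0V$ preserves both families of intervals.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL87}
Z.~Benzaid and D.~A. Lutz.
Asymptotic representation of solutions of perturbed systems of linear difference equations.
\emph{Stud. Appl. Math.}, 77(3):195--221, 1987.

\bibitem{BFH22}
W.-J. Beyn, G.~Froyland, and T.~H\"uls.
Angular values of nonautonomous and random linear dynamical systems: Part I---Fundamentals.
\emph{SIAM J. Appl. Dyn. Syst.}, 21(2):1245--1286, 2022.

\bibitem{BH25}
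W.-J. Beyn and T.~H\"uls.
Angular spectra of linear dynamical systems in discrete time.
\emph{Discrete Contin. Dyn. Syst. Ser. B}, 30(6):1859--1902, 2025.
Numbering as in arXiv:2404.02694.

\bibitem{BH26}
W.-J. Beyn and T.~H\"uls.
Angular maps for visualizing rotational dynamics.
arXiv:2609.24753, 2026.

\bibitem{BL07}
S.~Bodine and D.~A. Lutz.
On asymptotic equivalence of perturbed linear systems of differential and difference equations.
\emph{J. Math. Anal. Appl.}, 326:1174--1189, 2007.

\bibitem{BL15}
S.~Bodine and D.~A. Lutz.
\emph{Asymptotic Integration of Differential and Difference Equations}, volume 2129 of \emph{Lecture Notes in Mathematics}.
Springer, 2015.

\bibitem{EG03}
U.~Elias and H.~Gingold.
A framework for asymptotic integration of differential systems.
\emph{Asymptot. Anal.}, 35:281--300, 2003.

\bibitem{GX07}
H.~Gingold and F.~Xue.
On the asymptotic summation of difference systems.
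\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 137(4):771--797, 2007.

\bibitem{GvL13}
G.~H. Golub and C.~F. Van~Loan.
\emph{Matrix Computations}.
Johns Hopkins University Press, fourth edition, 2013.

\bibitem{L48}
N.~Levinson.
The asymptotic nature of solutions of linear systems of differential equations.
\emph{Duke Math. J.}, 15:111--126, 1948.

\bibitem{N99}
R.~Naulin.
The asymptotic representation of the fundamental matrix of a discrete system.
\emph{Le Matematiche}, 54(1):123--138, 1999.

\end{thebibliography}

\end{document}
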